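\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{stheorem}{Theorem}
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\epsilon}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\PM}{\{\pm1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{Relaxed versus Full Local Decoding with Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally decodable code (LDC) allows each message bit to be recovered from a few queries to a corrupted codeword. A relaxed LDC (RLDC) also allows the decoder to abort on corrupted inputs. With $q$ classical queries, the optimal length of an RLDC for $k$-bit messages is $k^{1+\Theta(1/q)}$, and the best lower bound for LDCs has the same form. Hence it is not known whether the option to abort saves more than a constant factor in the number of queries.

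We show that it does when both decoders make quantum queries. Our main technical result is that every binary LDC with $q\ge2$ adaptive quantum queries, linear or not, has length $\widetilde\Omega(k^{q/(q-1)})$. This extends the theorem of Kerenidis and de Wolf from one quantum query to any number of them. A larger exponent would improve the best known lower bound for classical LDCs with $2q$ queries.

In contrast, there are binary RLDCs with $q$ quantum queries and length $\widetilde O(k^{1+O(1/q^2)})$. Thus, in this model, relaxed codes are polynomially shorter than LDCs for every sufficiently large $q$. At quasi-linear length, relaxed decoding needs only $O(\sqrt{\log k/\log\log k})$ quantum queries, whereas full decoding needs $\Omega(\log k/\log\log k)$.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}\label{sec:intro}

A \emph{locally decodable code (LDC)} \cite{KT00} encodes $x\in\Bits^k$ as an $n$-bit string $C(x)$, so that any bit $x_i$ can be recovered with good probability from $q$ queries to any word close to $C(x)$. For constant $q$, all known constructions have superpolynomial length \cite{Yek08,Efr12,PSM26}. The best lower bound for general $q$ is only $n=\widetilde\Omega(k^{q/(q-2)})$ \cite{KdW04,BHKL25,JM25}.

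Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan \cite{BGHSV06} introduced \emph{relaxed LDCs (RLDCs)}. Their decoders have a third possible output $\bot$, and are held to two requirements.
\begin{description}
\item[Completeness:] On the codeword $C(x)$, the output is $x_i$.
\item[Relaxed decoding:] On a word close to $C(x)$, the output lies in $\{x_i,\bot\}$ with probability at least $2/3$.
\end{description}
Relaxed codes can be short. Asadi and Shinkar \cite{AS21} achieved length $k^{1+O(1/q)}$, even for the stronger task of correcting codeword symbols, and Goldreich \cite{Gol24} showed that the construction of \cite{BGHSV06} gives RLDCs of this length as well. Goldberg, Gur and Saraogi \cite{GGS25,GGS26} proved a matching lower bound of $k^{1+\Omega(1/q)}$.

Both \cite{BGHSV06} and \cite{AS21} ask whether the relaxation is \emph{provably} helpful. Gur, Minzer, Weissenberg and Zheng \cite{GMWZ25} answered this for three queries, over a large constant alphabet. For large $q$, however, the RLDC upper bound and the LDC lower bound both have the form $k^{1+\Theta(1/q)}$. Comparing them can reveal at most a constant factor in the number of queries. This leaves the following question.

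\medskip
\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering At a given block length, can a relaxed decoder make asymptotically fewer queries than every decoder that never aborts?}}
\end{center}
\medskip

We give a positive answer for decoders that query the (classical) received word in superposition. This model was introduced by Kerenidis and de Wolf \cite{KdW04}, whose exponential lower bound for \emph{one} quantum query is the source of the exponential lower bound for two classical queries. We prove a lower bound for any number of adaptive quantum queries, and we show that relaxed decoders are not subject to it.

\begin{stheorem}[Main Theorem]\label{thm:main}
The following statements hold for binary codes with message length $k$.
\begin{enumerate}
\item Fix $q\ge2$ and $\delta,\eps>0$. Every LDC with $q$ quantum queries, decoding radius $\delta$ and success probability $1/2+\eps$ has block length
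\[
n=\Omega\Big(\big(k/\log^2k\big)^{q/(q-1)}\Big).
\]
\item There are absolute constants $c,q_0,\delta_0>0$ such that, for all $q\ge q_0$ and $k\ge2$, there is an RLDC with $q$ quantum queries, decoding radius $\delta_0$, perfect completeness and block length
\[
n=O\big(k^{1+c/q^2}\log^ck\big).
\]
\end{enumerate}
\end{stheorem}

The first item assumes neither linearity nor perfect completeness. We prove it with an explicit dependence on $q$, $\delta$ and $\eps$ (Theorem~\ref{thm:lower}), so it also applies when $q$ grows with $k$. This gives a quadratic separation in query complexity.

\begin{scorollary}\label{cor:sep}
Consider binary codes with quantum queries, constant decoding radius and constant advantage.
\begin{enumerate}
\item For every sufficiently large constant $q$, there are $q$-query RLDCs that are polynomially shorter than all $q$-query LDCs. An LDC of the same length needs $\Omega(q^2)$ queries.
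\item There are RLDCs of length $k\cdot\polylog(k)$ with $O(\sqrt{\log k/\log\log k})$ queries. Every LDC of length $k\cdot\polylog(k)$ needs $\Omega(\log k/\log\log k)$ queries.
\end{enumerate}
\end{scorollary}

\begin{remark}
The exponent $q/(q-1)$ is the best that can be proved without progress on classical LDCs. A classical LDC with $2q$ queries is also an LDC with $q$ quantum queries (Remark~\ref{rem:classical}), and $q/(q-1)$ is the best exponent known for $2q$ classical queries.

We stress that our separation concerns quantum queries. We do not settle the boxed question for classical decoders. By \cite{GGS26}, doing so would require an LDC lower bound of $k^{1+\omega(1/q)}$.
\end{remark}

\subsection{Related works}

\paragraph{LDCs with quantum queries.}
Kerenidis and de Wolf \cite{KdW04} proved that one quantum query forces exponential length. They derived their bound for many \emph{classical} queries by simulating a smooth non-adaptive decoder from copies of a uniform superposition over the codeword. We use the same state. The new step is to handle adaptive quantum decoders, whose query distribution depends on the word being queried. For linear codes, this difficulty can be avoided by the polynomial method (Remark~\ref{rem:linear}). For general codes, we know of no published superlinear lower bound for two or more adaptive quantum queries. Bri\"et and de Wolf \cite{BdW09} studied a different model, in which the codeword itself is a quantum state.

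\paragraph{Relaxed codes.}
Relaxed locally correctable codes were defined in \cite{GRR20} and improved in \cite{CGS20,AS21}. The constant-rate regime is treated in \cite{KM24,CY24}, and lower bounds appear in \cite{GL21,DGL23,GGS25,GGS26}. The works \cite{GKMM25,CLM26} identify ranges of parameters in which relaxed decoding implies full decoding.

The code in item~2 of Theorem~\ref{thm:main} is that of \cite{BGHSV06}, in the form described in \cite{Gol24}. We only observe that its decoder can be sped up by Grover search. A similar speed-up of one-sided local tests is used in \cite{DGMT22}. The main contribution of this paper is item~1, and the separation that follows from it.

\paragraph{Techniques that we borrow.}
Removing frequently queried coordinates goes back to \cite{KT00}, and we analyze it with the hybrid argument of \cite{BBBV97}. Our variance bound is related to the estimators used in classical simulations of quantum query algorithms \cite{AA18,BGGS21}. Those simulations choose their queries according to the algorithm, whereas our state must serve all $k$ decoders at once. The final compression step follows Aaronson \cite{Aar05}, using the mistake bound for online learning of quantum states of \cite{ACHKN18}.

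\subsection{Organization}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:freeze} shows how to remove the heavy queries of an adaptive decoder. Section~\ref{sec:estimate} estimates the resulting computation from a short quantum state. Section~\ref{sec:lower} combines the two into the lower bound. Section~\ref{sec:rldc} gives the relaxed decoder and proves Corollary~\ref{cor:sep}.

\section{Proof overview}\label{sec:overview}

\subsection{The lower bound}
Write the codeword as $w\in\PM^n$. We show that the whole message is determined by about $n^{1-1/q}$ copies of the state $\sum_jw_j\ket{j}$, in a way that is robust enough to yield a classical description of about the same length. There are three steps.

\begin{description}
\item[Freezing heavy coordinates:] A short state says little about a particular coordinate, so we must get rid of the coordinates on which the decoder puts large weight. Since the decoder tolerates errors, we may overwrite them with $+1$. The difficulty is circular. Overwriting a coordinate that is heavy in a late query also changes the earlier queries, and this may make other coordinates heavy.

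We break the circle with thresholds $\theta_1<\theta_2<\cdots$ that grow by a factor $\gamma\approx n^{1/q}$ per query. At query $t$ we freeze the coordinates of weight at least $\theta_t$. Later queries freeze only $O(1/\theta_{t+1})$ further coordinates, and these have total weight $O(1/\gamma)$ in query $t$. Hence the earlier queries are barely affected.

\item[Estimating from copies:] Given $\ell$ copies of the state for each query, we build an unbiased estimator for any measurement probability of the frozen computation. The variance grows by a factor of about $n/\ell$ per query. For $\ell\approx n/\gamma$ this is the rate at which the thresholds grow. So the estimators are accurate enough both to find the next heavy coordinates and to read the decoder's output.

\item[Compression:] This procedure makes polynomially many measurements, which cannot all be performed on one copy of the state. We do not perform them. Instead, a receiver predicts their outcomes with an online learning algorithm, and is told which predictions are wrong. The number of mistakes is linear in the number of qubits, and the list of mistakes determines the message.
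\end{description}

\subsection{The relaxed decoder}
A relaxed decoder may abort as soon as we overwrite a coordinate, so the first step above does not apply to it. Indeed, the decoder of \cite{BGHSV06} makes queries at $m$ different scales, for a code of length $k^{1+O(1/m)}$. It runs one constant-query test per scale, and aborts if any test fails. Quantum search finds a failing test with $O(\sqrt m)$ queries.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. Distances between strings are relative Hamming distances. We write codewords over $\PM$ or $\Bits$, as convenient. Inner products are conjugate-linear in the first argument, and $\norm{\cdot}$ denotes the Euclidean norm of a vector or the operator norm of a matrix.

\subsection{Quantum query algorithms}
A \emph{$q$-query quantum algorithm} on inputs $w\in\PM^n$ acts on a finite-dimensional Hilbert space. The space comes with mutually orthogonal projectors $P_0,P_1,\dots,P_n$ that sum to the identity. A query applies the unitary
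\[
O_w=P_0+\sum_{j=1}^nw_jP_j .
\]
The algorithm is given by a unit vector $\psi$, unitaries $U_1,\dots,U_q$, and a projective measurement that is applied to the final state $U_qO_w\cdots U_1O_w\psi$. This is the standard model with controlled queries. It includes classical adaptive algorithms, randomness and intermediate measurements.

\subsection{Local decoding with quantum queries}

\begin{definition}
Let $\delta\in(0,1)$ and $\eps\in(0,1/2]$. A map $C\colon\Bits^k\to\PM^n$ is a \emph{quantum-query $(q,\delta,\eps)$-LDC} if for every $i\in[k]$ there is a $q$-query quantum algorithm $D_i$ with the following property. For every $x$ and every $w$ within distance $\delta$ of $C(x)$, the algorithm $D_i$ outputs $x_i$ on input $w$ with probability at least $1/2+\eps$.
\end{definition}

Such a map is injective, so $k\le n$.

\begin{definition}
A map $C\colon\Bits^k\to\PM^n$ is a \emph{quantum-query $(q,\delta)$-RLDC} if for every $i\in[k]$ there is a $q$-query quantum algorithm $D_i$ such that, for every $x$:
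\begin{enumerate}
\item on input $C(x)$, it outputs $x_i$ with probability $1$;
\item on any $w$ within distance $\delta$ of $C(x)$, it outputs $x_i$ or $\bot$ with probability at least $2/3$.
\end{enumerate}
\end{definition}

\subsection{Tools for the construction}
The following three results are used only in Section~\ref{sec:rldc}.

\begin{fact}[\cite{Spi96}]\label{fact:code}
There are constants $c_0\in\mathbb N$ and $d\in(0,1]$ such that for every $r\ge1$ there is a systematic code $\Bits^r\to\Bits^{c_0r}$ with distance at least $d$ and an encoding circuit of size $O(r)$.
\end{fact}

\begin{fact}[PCPs of proximity \cite{BS08,Din07}]\label{fact:pcpp}
Fix $\rho>0$. For every Boolean circuit $\varphi$ of size $S$ there is a non-adaptive randomized verifier that makes $O(1)$ queries to an input $v$ and to a binary proof of length $S\cdot\polylog(S)$, with the following properties. If $\varphi(v)=1$, some proof is accepted with probability $1$. If $v$ has distance at least $\rho$ from every satisfying assignment, every proof is rejected with probability at least $0.9$.
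\end{fact}

\begin{fact}[Quantum search \cite{Gro96,BBHT98}]\label{fact:search}
There is a quantum algorithm that makes $O(\sqrt m)$ queries to $g\in\Bits^m$, outputs $0$ with certainty if $g=0^m$, and otherwise outputs $1$ with probability at least $0.9$.
\end{fact}

\section{Freezing the heavy coordinates}\label{sec:freeze}

Throughout Sections~\ref{sec:freeze} and~\ref{sec:estimate}, let $C$ be a quantum-query $(q,\delta,\eps)$-LDC. Fix an index $i$. Let $\psi$, $U_t$ and $P_j$ describe the decoder $D_i$, and let $\Pi_{\rm out}$ be the projector for the output $1$. Set
\begin{equation}\label{eq:params}
\gamma=(\eps^2\delta n)^{1/q},\qquad \theta_t=\frac{4\gamma^{t-1}}{\delta n}\quad(1\le t\le q+1).
\end{equation}
Note that $\theta_1\ge1/n$ and $\theta_{q+1}=4\eps^2$. In these two sections we assume that
\begin{equation}\label{eq:gamma}
\gamma\ge256q^2/\eps^2 .
\end{equation}

For $K\subseteq[n]$, let $w^K$ be the word obtained from $w$ by setting the coordinates in $K$ to $+1$.

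\begin{definition}[Frozen run]\label{def:run}
Let $w\in\PM^n$, let $0\le r\le q$, and let $H_1,\dots,H_r\subseteq[n]$. Put $K_t=H_1\cup\dots\cup H_t$. The \emph{frozen run} consists of the unit vectors
\[
\phi_1=\psi,\qquad \phi_{t+1}=U_t\,O_{w^{K_t}}\,\phi_t\quad(1\le t\le r).
\]
The \emph{weight} of coordinate $j$ at time $t$ is $a_{t,j}=\norm{P_j\phi_t}^2$. The sequence $(H_1,\dots,H_r)$ is \emph{admissible} for $w$ if, for every $t\le r$,
\[
\{j: a_{t,j}\ge\theta_t\}\ \subseteq\ H_t\ \subseteq\ \{j:a_{t,j}>\theta_t/2\}.
\]
\end{definition}

The weights at time $t$ depend only on $w$ and $H_1,\dots,H_{t-1}$, so the sets can be chosen one after another. A frozen run uses a different oracle at each query, and is therefore not an execution of $D_i$. The next lemma shows that it is close to one.

\begin{lemma}\label{lem:freeze}
Let $w=C(x)$, and let $(H_1,\dots,H_q)$ be admissible for $w$. Then $\norm{\Pi_{\rm out}\phi_{q+1}}^2$ is at least $(1+\eps)/2$ if $x_i=1$, and at most $(1-\eps)/2$ if $x_i=0$.
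\end{lemma}

\begin{proof}
Since $\sum_ja_{t,j}\le1$, we have $|H_t|\le2/\theta_t$. Let $K=K_q$. As $\gamma\ge2$, summing a geometric series gives
\[
|K|\le\frac4{\theta_1}=\delta n,\qquad |K\setminus K_t|\le\frac{4}{\theta_{t+1}} .
\]
In particular, $D_i$ outputs $x_i$ on input $w^K$ with probability at least $1/2+\eps$. Let $\chi_1=\psi$ and $\chi_{t+1}=U_tO_{w^K}\chi_t$ be the states of this execution.

The words $w^K$ and $w^{K_t}$ differ only on $K\setminus K_t$. Every coordinate outside $K_t$ has weight less than $\theta_t$ at time $t$. Therefore
\[
\norm{(O_{w^K}-O_{w^{K_t}})\phi_t}^2\le4\sum_{j\in K\setminus K_t}a_{t,j}\le\frac{16\,\theta_t}{\theta_{t+1}}=\frac{16}{\gamma}.
\]
By unitarity and the triangle inequality,
\[
\norm{\chi_{t+1}-\phi_{t+1}}\le\norm{\chi_t-\phi_t}+\norm{(O_{w^K}-O_{w^{K_t}})\phi_t}.
\]
Summing over $t$ and using \eqref{eq:gamma}, we get $\norm{\chi_{q+1}-\phi_{q+1}}\le4q/\sqrt\gamma\le\eps/4$. Hence $\norm{\Pi_{\rm out}\chi_{q+1}}^2$ and $\norm{\Pi_{\rm out}\phi_{q+1}}^2$ differ by at most $\eps/2$.
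\end{proof}

\section{Estimating a frozen run from copies of one state}\label{sec:estimate}

Let $N=2n$, and let $z=(w,1,\dots,1)\in\PM^N$ be the word $w$ followed by $n$ ones. The extra coordinates provide a reference phase. Define
\[
\ket z=\frac1{\sqrt N}\sum_{j=1}^Nz_j\ket j,\qquad
\ell=\Big\lceil\frac{200n}{\gamma}\Big\rceil,\qquad
\Psi_w=\ket z^{\otimes q\ell}.
\]
We view $\Psi_w$ as $q$ registers, each holding $\ell$ copies of $\ket z$. This state does not depend on the index $i$. Put
\[
\lambda=N/\ell\le\gamma/100 .
\]
Measuring a Hermitian operator $A$ on a unit vector $\Psi$ gives a real random variable with mean $\ip{\Psi}{A\Psi}$ and second moment $\norm{A\Psi}^2$.

\begin{lemma}\label{lem:estimator}
Let $1\le t\le q+1$, let $H_1,\dots,H_{t-1}\subseteq[n]$, and let $\Pi$ be a projector on the space of the decoder. There is a Hermitian operator $A$, depending on these data and on $D_i$ but not on $w$, with the following property. If $(H_1,\dots,H_{t-1})$ is admissible for $w$, then measuring $A$ on $\Psi_w$ gives a random variable with
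\[
\text{mean }\ \norm{\Pi\phi_t}^2\qquad\text{and variance at most }\ \frac{\theta_t}{50}\,\norm{\Pi\phi_t}^2 .
\]
\end{lemma}

\begin{proof}
\emph{Expanding the run.} For $s<t$, let $R_s=P_0+\sum_{j\in K_s}P_j$, and define
\[
L_{s,j}=\begin{cases}
U_sP_j& j\in[n]\setminus K_s,\\
0& j\in K_s,\\
\frac1nU_sR_s& n<j\le N.
\end{cases}
\]
These operators do not depend on $w$. The operator $L_s:=\sum_jz_jL_{s,j}$ equals the unitary $U_sO_{w^{K_s}}$. For $J=(j_1,\dots,j_{t-1})\in[N]^{t-1}$, put
\[
\xi_J=L_{t-1,j_{t-1}}\cdots L_{1,j_1}\psi,\qquad z_J=z_{j_1}\cdots z_{j_{t-1}} .
\]
Then $\phi_t=\sum_Jz_J\xi_J$.

\medskip\noindent\emph{The operator.} On a single register, let
\[
E_{j,j'}=\frac N\ell\sum_{b=1}^\ell\big(\ket j\bra{j'}\big)_b ,
\]
where the subscript $b$ means that the operator acts on the $b$-th copy. Define
\[
A=\sum_{J,J'\in[N]^{t-1}}\ip{\xi_J}{\Pi\,\xi_{J'}}\ E_{j_1,j'_1}\otimes\dots\otimes E_{j_{t-1},j'_{t-1}},
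\]
acting on the first $t-1$ registers and as the identity on the others. (For $t=1$, this is the scalar $\norm{\Pi\psi}^2$.) The operator $A$ does not depend on $w$. It is Hermitian because $E_{j,j'}^\dagger=E_{j',j}$.

\medskip\noindent\emph{The mean.} Let
\[
\eta_j=\frac{\sqrt N}{\ell}\sum_{b=1}^\ell\ket z^{\otimes(b-1)}\otimes\ket j\otimes\ket z^{\otimes(\ell-b)} .
\]
Since the inner product of $\ket j$ and $\ket z$ is $z_j/\sqrt N$, a direct computation gives
\begin{equation}\label{eq:eta}
E_{j,j'}\ket z^{\otimes\ell}=z_{j'}\,\eta_j,\qquad
\ip{\ket z^{\otimes\ell}}{\eta_j}=z_j,\qquad
\ip{\eta_j}{\eta_{j'}}=\lambda\cdot\mathbf 1[j=j']+\Big(1-\frac1\ell\Big)z_jz_{j'} .
\end{equation}
Write $y=\Pi\phi_t$ and $c_J=\ip{\xi_J}{y}$. By the first identity in \eqref{eq:eta}, the sum over $J'$ collapses:
\[
A\Psi_w=\sum_Jc_J\ \eta_{j_1}\otimes\dots\otimes\eta_{j_{t-1}}\otimes\ket z^{\otimes(q-t+1)\ell}.
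\]
By the second identity, the mean is $\sum_Jc_Jz_J=\ip{\phi_t}{y}=\norm y^2$.

\medskip\noindent\emph{The second moment.} Let $G=\lambda I+zz^{\top}$, an $N\times N$ matrix. By the third identity in \eqref{eq:eta}, the Gram matrix of the vectors $\eta_j$ is at most $G$ in the positive semidefinite order. This order is preserved by tensor powers of positive semidefinite matrices. Hence
\[
\norm{A\Psi_w}^2\le\sum_{J,J'}\overline{c_J}\;G^{\otimes(t-1)}(J,J')\;c_{J'}=\ip{y}{M_ty},
\qquad\text{where}\quad
M_t=\sum_{J,J'}G^{\otimes(t-1)}(J,J')\,\xi_J\xi_{J'}^\dagger .
\]
Define $M_s$ for $s<t$ in the same way, using the first $s-1$ queries, and let $S_s=M_s-\phi_s\phi_s^\dagger$. The variance is then at most
\[
\ip{y}{M_ty}-|\ip{\phi_t}{y}|^2=\ip{y}{S_ty}\le\norm{S_t}\cdot\norm y^2 .
\]
It remains to show that $\norm{S_s}\le\theta_s/50$ for all $s\le t$.

\medskip\noindent\emph{The recursion.} We have $S_1=0$. By the definition of $G$,
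\[
M_{s+1}=\sum_{j,j'}G(j,j')\,L_{s,j}M_sL_{s,j'}^\dagger=L_sM_sL_s^\dagger+\lambda\,\Phi_s(M_s),
\]
where
\[
\Phi_s(X):=\sum_{j=1}^NL_{s,j}XL_{s,j}^\dagger=U_s\Big(\sum_{j\in[n]\setminus K_s}P_jXP_j+\frac1nR_sXR_s\Big)U_s^\dagger .
\]
Subtracting $\phi_{s+1}\phi_{s+1}^\dagger=L_s\phi_s\phi_s^\dagger L_s^\dagger$ gives
\[
S_{s+1}=L_sS_sL_s^\dagger+\lambda\,\Phi_s(S_s)+\lambda\,\Phi_s(\phi_s\phi_s^\dagger).
\]
The matrix in parentheses in the formula for $\Phi_s$ is block diagonal, so its norm is the largest norm of a block. Thus $\norm{\Phi_s(X)}\le\norm X$ for every $X$. Moreover, by admissibility,
\[
\norm{\Phi_s(\phi_s\phi_s^\dagger)}\le\max\Big\{\max_{j\notin K_s}a_{s,j},\ \frac1n\Big\}\le\theta_s .
\]
If $\norm{S_s}\le\theta_s/50$, then, using $\lambda\le\gamma/100$ and $\gamma\ge3$,
\[
\norm{S_{s+1}}\le(1+\lambda)\frac{\theta_s}{50}+\lambda\theta_s\le\frac{\gamma\theta_s}{100}+\frac{\gamma\theta_s}{100}=\frac{\theta_{s+1}}{50}.
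\]
The claim follows by induction.
\end{proof}

We now turn these estimators into two-outcome measurements. Say that a projector $Q$ \emph{accepts} a unit vector $\Psi$ if $\ip\Psi{Q\Psi}\ge2/3$, and \emph{rejects} it if $\ip\Psi{Q\Psi}\le1/3$.

\begin{lemma}\label{lem:tests}
There are projectors with the following properties, none of which depends on $w$.
\begin{enumerate}
\item For every $t\le q$, $j\in[n]$ and $H_1,\dots,H_{t-1}\subseteq[n]$ there is a \emph{weight test}. If $(H_1,\dots,H_{t-1})$ is admissible for $w$, the test accepts $\Psi_w$ when $a_{t,j}\ge\theta_t$, and rejects it when $a_{t,j}\le\theta_t/2$.
\item For every $H_1,\dots,H_q\subseteq[n]$ there is an \emph{output test}. If $(H_1,\dots,H_q)$ is admissible for $w=C(x)$, the test accepts $\Psi_w$ when $x_i=1$, and rejects it when $x_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the weight test, apply Lemma~\ref{lem:estimator} with $\Pi=P_j$, and project onto the eigenvalues of $A$ that are at least $3\theta_t/4$. Write $a=a_{t,j}$. If $a\ge\theta_t$, the mean exceeds the cutoff by at least $a/4$. By Chebyshev's inequality, the error probability is at most
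\[
\frac{\theta_ta/50}{(a/4)^2}\le\frac{16}{50}<\frac13 .
\]
If $a\le\theta_t/2$, the error probability is at most $(\theta_t^2/100)/(\theta_t/4)^2=16/100$.

For the output test, apply Lemma~\ref{lem:estimator} with $t=q+1$ and $\Pi=\Pi_{\rm out}$, and project onto the eigenvalues that are at least $1/2$. By Lemma~\ref{lem:freeze}, the mean lies at least $\eps/2$ away from the cutoff, on the correct side. The variance is at most $\theta_{q+1}/50=4\eps^2/50$. So the error probability is at most $16/50$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $q\ge1$. Every quantum-query $(q,\delta,\eps)$-LDC $C\colon\Bits^k\to\PM^n$ satisfies
\[
k=O\Big(\big(q\log^2n+q^2/\eps^2\big)\cdot\frac{n}{(\eps^2\delta n)^{1/q}}\Big),
\]
where the implied constant is absolute.
\end{theorem}

We first deduce the lower bound in the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
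If $n\ge k^2$ we are done, since $q/(q-1)\le2$. Otherwise $\log n\le2\log k$. For fixed $q,\delta,\eps$, Theorem~\ref{thm:lower} then gives $k=O(n^{1-1/q}\log^2k)$, which is the claimed bound.
\end{proof}

\subsection{From tests to a classical description}
Consider a deterministic procedure that asks a sequence of questions about an unknown unit vector $\Psi$. Each question is a projector $Q$, which may depend on the earlier answers, and each answer is a bit. An answer is \emph{valid} if it equals $1$ when $Q$ accepts $\Psi$, and equals $0$ when $Q$ rejects $\Psi$. In all other cases, both answers are valid.

The following lemma combines ideas from \cite{Aar05,ACHKN18}. We include the proof for completeness.

\begin{lemma}\label{lem:compress}
Let $\Psi_x\in\mathbb C^D$ be unit vectors, indexed by $x\in\Bits^k$. Suppose that a deterministic procedure asks at most $T$ questions, and outputs $x$ whenever all the answers are valid for $\Psi_x$. Then $k\le13\log D\cdot\log(T+1)$.
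\end{lemma}

\begin{proof}
Fix $x$. We run the procedure while maintaining a Hermitian matrix $S$, initially zero, and the density matrix $\rho=2^S/\tr2^S$. On a question $Q$, we \emph{predict} $1$ if $\tr(\rho Q)\ge1/2$, and $0$ otherwise. If the prediction is valid for $\Psi_x$, we give it as the answer. Otherwise we record a \emph{mistake}, give the opposite answer, and add a projector $Q'$ to $S$. Here $Q'=Q$ if the prediction was $0$, and $Q'=I-Q$ if it was $1$. In both cases,
\[
\ip{\Psi_x}{Q'\Psi_x}\ge2/3\qquad\text{and}\qquad\tr(\rho Q')\le1/2 .
\]
All the answers that we give are valid, so the procedure outputs $x$.

We bound the number $m$ of mistakes. Since $2^{Q'}=I+Q'$, the Golden--Thompson inequality gives
\[
\tr2^{S+Q'}\le\tr\big(2^S(I+Q')\big)\le\tfrac32\tr2^S .
\]
So at the end $\tr2^S\le D\,(3/2)^m$. On the other hand, the largest eigenvalue of $S$ is then at least $\ip{\Psi_x}{S\Psi_x}\ge2m/3$, and so $\tr2^S\ge2^{2m/3}$. As $2/3-\log(3/2)>1/13$, we conclude that $m\le13\log D$.

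Anyone who knows the set of positions of the mistakes can replay the entire run, including the updates of $S$, without knowing $x$. Hence $x$ is determined by a subset of $[T]$ of size at most $13\log D$. There are at most $(T+1)^{13\log D}$ such subsets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $\gamma$ be as in \eqref{eq:params}. If \eqref{eq:gamma} fails, then $k\le n\le256q^2n/(\eps^2\gamma)$, and we are done. So assume \eqref{eq:gamma}. Then $2\le\gamma\le n$ and $q\le\log n$.

We apply Lemma~\ref{lem:compress} to the states $\Psi_{C(x)}$, which have dimension $D=(2n)^{q\ell}$. For each $i\in[k]$ in turn, the procedure does the following, using the tests of Lemma~\ref{lem:tests} for the decoder $D_i$.
\begin{enumerate}
\item For $t=1,\dots,q$, ask the weight test for $(t,j,H_1,\dots,H_{t-1})$ for every $j\in[n]$. Let $H_t$ be the set of coordinates $j$ for which the answer is $1$.
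\item Ask the output test for $(H_1,\dots,H_q)$, and take the answer as the $i$-th output bit.
\end{enumerate}
Suppose that all the answers are valid for $\Psi_{C(x)}$. If $(H_1,\dots,H_{t-1})$ is admissible for $C(x)$, then by the first part of Lemma~\ref{lem:tests}, the set $H_t$ contains every $j$ with $a_{t,j}\ge\theta_t$ and no $j$ with $a_{t,j}\le\theta_t/2$. By induction, $(H_1,\dots,H_q)$ is admissible. By the second part of Lemma~\ref{lem:tests}, the $i$-th output bit is $x_i$.

The procedure asks $T=k(qn+1)$ questions, so $\log(T+1)=O(\log n)$. Also $\ell\le201n/\gamma$. Lemma~\ref{lem:compress} now gives
\[
k\le13\,q\ell\log(2n)\cdot\log(T+1)=O\Big(\frac{q\,n\log^2n}{\gamma}\Big).
\]
This proves the theorem. \qed

\begin{remark}[Comparison with classical queries]\label{rem:classical}
As in \cite{KdW04}, a non-adaptive classical LDC with $2q$ queries and advantage $\eps$ is a quantum-query $(q,\delta,\eps/2^q)$-LDC. To see this, fix the classical coins, and let $f\colon\PM^{2q}\to\PM$ be the function that the decoder applies. Then $\sum_S|\hat f(S)|\le2^q$. Choose the set $S$ with probability $|\hat f(S)|/2^q$, and output the parity on $S$ times the sign of $\hat f(S)$. With the remaining probability, output a random sign. The expected output is $f/2^q$, and a parity of at most $2q$ bits costs $q$ quantum queries. So Theorem~\ref{thm:lower} contains the classical bound $\widetilde\Omega(k^{q/(q-1)})$ for $2q$ queries.
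\end{remark}

\begin{remark}[Linear codes]\label{rem:linear}
For linear codes there is a shortcut. The expected $\pm1$ output of $D_i$ is a polynomial $f$ of degree at most $2q$ \cite{BBCMW01}. Let $\mathcal S$ be the family of sets of at most $2q$ coordinates whose product is $(-1)^{x_i}$ on every codeword. Averaging over messages shows that $\sum_{S\in\mathcal S}\hat f(S)\prod_{j\in S}e_j\ge2\eps$ for every error pattern $e\in\PM^n$ with at most $\delta n$ negative entries. No set of $\delta n$ coordinates can meet all members of $\mathcal S$, since a random pattern on it would make this sum zero on average. Hence $\mathcal S$ contains $\delta n/(2q)$ disjoint sets, and the code is a classical $2q$-query LDC. For non-linear codes the averaging step is not available.
\end{remark}

\section{Relaxed decoding with quantum queries}\label{sec:rldc}

\begin{theorem}\label{thm:upper}
There is a constant $\delta_0>0$ such that, for all integers $k\ge2$ and $1\le m_0\le\log k$, there is a quantum-query $(O(\sqrt{m_0}),\delta_0)$-RLDC with message length $k$ and block length $k^{1+2/m_0}\cdot\polylog(k)$.
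\end{theorem}

We first show how this completes the proofs of the results in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
Take $m_0=\min\{\lfloor\alpha q^2\rfloor,\lfloor\log k\rfloor\}$, where $\alpha>0$ is a small enough constant that the decoder makes at most $q$ queries. For $q\ge q_0$ we have $m_0\ge1$. If the minimum is the first term, then $2/m_0\le4/(\alpha q^2)$. If it is the second, then $k^{2/m_0}=O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
For large $q$ we have $c/q^2<1/(q-1)$, which gives the polynomial gap. If an LDC with $q'\ge2$ quantum queries has length $\widetilde O(k^{1+c/q^2})$, then item~1 of Theorem~\ref{thm:main} gives $1/(q'-1)\le c/q^2$. That is, $q'>q^2/c$.

For the second statement, take $q=\Theta(\sqrt{\log k/\log\log k})$ in item~2 of Theorem~\ref{thm:main}, so that $k^{c/q^2}=\polylog(k)$. Conversely, consider an LDC with $n=k\cdot\polylog(k)$ and $q\le\log k$. Theorem~\ref{thm:lower} gives $(\eps^2\delta n)^{1/q}\le\polylog(k)$, and therefore $q=\Omega(\log k/\log\log k)$.
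\end{proof}

The rest of the section proves Theorem~\ref{thm:upper}.

\subsection{Constructing the code}
Let $s=\lceil k^{1/m_0}\rceil\ge2$, and let $m\le m_0$ be the least integer with $s^m\ge k$. Pad the message $x$ with zeros to length $s^m<sk$. For $0\le t\le m$, split $x$ into consecutive \emph{level-$t$ blocks} of length $s^t$. For $t\ge1$, a level-$t$ block $y$ consists of $s$ blocks $y^{(1)},\dots,y^{(s)}$ of level $t-1$.

Let $E_0$ be the identity map on one bit. For $t\ge1$, let $E_t$ be the code of Fact~\ref{fact:code} with message length $s^t$. Write $n_t$ for the block length of $E_t$. For $v\in\Bits^{n_{t-1}}$, let $\overline v$ consist of $n_t/n_{t-1}$ copies of $v$. For $t\ge1$ and $b\in[s]$, define
\[
\mathcal L_{t,b}=\Big\{\overline{E_{t-1}(y^{(b)})}\circ E_t(y)\ :\ y\in\Bits^{s^t}\Big\}.
\]
Since $E_t$ is systematic, membership in $\mathcal L_{t,b}$ can be checked by a circuit of size $O(s^t)$. Let $V_{t,b}$ be the verifier of Fact~\ref{fact:pcpp} for this circuit, with $\rho=d/8$.

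The encoding of $x$ has three parts.
\begin{enumerate}
\item The string $E_t(y)$, for every $t$ and every level-$t$ block $y$.
\item For every $t\ge1$, every level-$t$ block $y$ and every $b\in[s]$, the lexicographically first proof that makes $V_{t,b}$ accept $\overline{E_{t-1}(y^{(b)})}\circ E_t(y)$ with probability $1$.
\item Copies of $E_m(x)$, as few as possible subject to this part being at least as long as the first two together.
\end{enumerate}

\paragraph{Block length.}
At level $t$ there are $s^{m-t+1}$ proofs, each of length $s^t\polylog(k)$. Hence the first two parts have total length $m\,s^{m+1}\polylog(k)$. The third part is at most twice as long as these. Since $s^{m+1}<s^2k\le4k^{1+2/m_0}$ and $m\le\log k$, the block length is as claimed.

\subsection{The decoder}
Given $i$, let $y_t$ be the level-$t$ block containing $x_i$, so that $y_0=x_i$ and $y_m=x$. Define $b_t$ by $y_{t-1}=y_t^{(b_t)}$. For $t<m$, let $v_t$ be the part of the received word that should equal $E_t(y_t)$.
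\begin{enumerate}
\item Choose a uniformly random copy in the third part of the received word, and call it $v_m$.
\item For each $t\in[m]$, toss the coins of $V_{t,b_t}$, without making any queries. Let $g_t\in\Bits$ indicate whether, with these coins, the verifier rejects the input $\overline{v_{t-1}}\circ v_t$ together with the corresponding proof in the received word.
\item Run the algorithm of Fact~\ref{fact:search} on $(g_1,\dots,g_m)$. If it outputs $1$, return $\bot$. Otherwise query and return the bit $v_0$.
\end{enumerate}

\paragraph{Query complexity.}
Once the coins are fixed, each $g_t$ is a known function of $O(1)$ known positions. A quantum query to $g$ can therefore be implemented by reading these positions, computing $g_t$, and uncomputing. The total number of queries is $O(\sqrt m)$.

\paragraph{Proof of correctness.}
On a codeword we have $g=0^m$ and $v_0=x_i$, so the output is always $x_i$.

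Now let $\delta_0=d/80$, and suppose that the received word is within distance $\delta_0$ of the encoding of $x$. Call $v_t$ \emph{good} if it is within distance $d/4$ of $E_t(y_t)$. The third part is at least half of the word, so at most a $2\delta_0$ fraction of it is corrupted. By Markov's inequality, $v_m$ is good with probability at least $0.9$.

If $v_0=x_i$, the decoder cannot return a wrong bit. So assume that $v_0\ne x_i$, which means that $v_0$ is not good, and fix a good choice of $v_m$. Then there is an index $t$ such that $v_t$ is good and $v_{t-1}$ is not. Compare $\overline{v_{t-1}}\circ v_t$ with the member of $\mathcal L_{t,b_t}$ that corresponds to a string $y$.
\begin{description}
\item[Case 1: $y=y_t$.] The first halves are at distance more than $d/4$, because $v_{t-1}$ is not good.
\item[Case 2: $y\ne y_t$.] The second halves are at distance at least $3d/4$, because $v_t$ is good.
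\end{description}
So the input of the verifier has distance at least $d/8$ from $\mathcal L_{t,b_t}$, and $g_t=1$ with probability at least $0.9$. In that case the decoder returns $\bot$ with probability at least $0.9$. Altogether, a wrong bit is returned with probability at most $0.3<1/3$. This proves Theorem~\ref{thm:upper}. \qed

\section{Concluding remarks and open problems}

With quantum queries, the option to abort saves at least a quadratic factor in query complexity. By \cite{GGS26}, the codes of Theorem~\ref{thm:upper} are also polynomially shorter than every classical RLDC with the same, sufficiently large, constant number of queries. Several questions are not answered here.

\begin{enumerate}
\item Does relaxation save more than a constant factor for classical decoders? This is equivalent to improving the LDC lower bound to $k^{1+\omega(1/q)}$.
\item We have not proved a lower bound for quantum-query RLDCs. The argument of Section~\ref{sec:freeze} does not apply to them, because freezing a coordinate may cause the decoder to abort.
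\item Can the exponent in Theorem~\ref{thm:lower} be improved for two quantum queries? By Remark~\ref{rem:classical}, this would give a super-quadratic lower bound for classical $4$-query LDCs. For one query, our bound is $k=O(\log^2n)$, whereas the truth is $k=O(\log n)$ \cite{KdW04}. It is natural to try to remove one logarithmic factor for all $q$.
\item Can adaptive quantum queries yield non-linear LDCs that are much shorter than classical ones? Remark~\ref{rem:linear} shows that for linear codes they save at most a factor of two in the number of queries.
\end{enumerate}

\end{document}
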